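\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mlt}{\mathrm{mlt}}
\newcommand{\tr}{\mathrm{tr}}

\title[Thresholds of graphical models with symmetries]{The complexity of maximum likelihood thresholds in Gaussian graphical models with symmetries}
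\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of finding the number of samples needed for the maximum likelihood estimate (MLE) to exist in a coloured undirected Gaussian graphical model. The problem is complete for the existential theory of the reals, and hence NP-hard. This is true even if the only symmetry is invariance under one permutation of order two. We also show that the threshold cannot be approximated. For every $\varepsilon>0$, it is just as hard to distinguish models on $m$ variables for which one sample suffices from models for which $m^{1-\varepsilon}$ samples do not. Both results persist if the MLE is only required to exist with a fixed positive probability under each distribution in the model. For comparison, we give efficient tests for coloured directed graphs with cycles, and for chordal graphs with any group of symmetries.
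\end{abstract}

\maketitle

\section*{Introduction}

A Gaussian graphical model can often be fitted from fewer samples than it has variables. Its \emph{maximum likelihood threshold} is the least number of samples for which the maximum likelihood estimate (MLE) exists almost surely. The problem of finding the threshold goes back to~\cite{Dem72}. It has been approached through chordal graphs~\cite{Buh93}, algebraic geometry~\cite{Uhl12,BS19} and rigidity theory~\cite{GS18,BDG24}.

One way to lower the threshold is to require some parameters to be equal. The \emph{RCON models} of H{\o}jsgaard and Lauritzen~\cite{HL08} record such equalities by colouring the vertices and edges of an undirected graph. It is then natural to ask how many samples a given coloured graph needs. The answer is known in few cases, such as colourings of short cycles~\cite{SU10,Uhl12,HKS26}. Makam, Reichenbach and Seigal~\cite{MRS21} introduced a directed counterpart, the RDAG models. For compatible colourings, they bound the thresholds combinatorially and compute them by a randomised algorithm, and they identify the RCON models to which these results transfer. Bernstein's survey~\cite{Ber26} poses the problem of computing and bounding the threshold of a general RCON model from its coloured graph. Homs, Kuznetsova and Stolz~\cite{HKS26} develop symbolic and topological methods for this purpose, and point out the lack of an efficient one.

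In this paper, we show that no efficient method exists, unless $\mathrm{P}=\mathrm{NP}$. Deciding whether the threshold exceeds a given number is complete for $\ER$, the class of problems that reduce to the solvability of polynomial systems over the reals. There are two main results.

First, a single symmetry is enough to cause this. The problem is $\ER$-complete for graphical models that are invariant under one permutation of order two, see Theorem~\ref{thm:reflection}. This is the symmetry between two siblings, or between the two sides of a body. In such a model no colour is used more than twice.

Second, efficiently computable bounds can do little better, in the worst case, than the trivial bounds $1\leq\mlt\leq m$, where $m$ is the number of variables. For each $\varepsilon>0$, it is $\ER$-hard to distinguish threshold one from threshold greater than $m^{1-\varepsilon}$, see Theorem~\ref{thm:gap}. Here all vertices have the same colour.

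Neither result is an effect of rare events. Below the threshold, there are always distributions \emph{in the model} under which the MLE fails to exist with probability arbitrarily close to one, see Proposition~\ref{prop:zeroone}.

The following example shows the mechanism behind the first result.

\begin{example}\label{ex:hexagon}
Take a hexagon, together with two vertices that are adjacent to each other and to the whole hexagon. Impose invariance under the map that exchanges opposite vertices of the hexagon. Given two generic samples, some non-zero matrix that respects this coloured graph has both samples in its kernel. However, no such matrix is positive semidefinite, and so the MLE exists. We verify this in Example~\ref{ex:hexagon2}. Thus the threshold depends on a sign condition. In larger graphs, we arrange for the sign conditions to say on which side of a line a point lies.
\end{example}

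We know of no published hardness result for the threshold of an RCON model. The standard upper bound is the generic completion rank~\cite{Uhl12,GS18}, which ignores positivity and can be computed in randomised polynomial time. It equals the threshold for generic linear concentration models~\cite{BGT23}. It can exceed the threshold, both for uncoloured graphs~\cite{BS19} and for a four cycle whose vertices have one colour~\cite{HKS26}. Our reductions start from the theorem of Mn\"ev and Shor on line arrangements~\cite{Mne88,Sho91}. The comparison of matrix norms in Section~\ref{sec:gap} is close in spirit to hardness results for containment of spectrahedra~\cite{KTT13}. The additional difficulty here is that the data are generic, so no part of an instance can be stored in them.

Section~\ref{sec:prelim} collects background, and Sections~\ref{sec:reflection} and~\ref{sec:gap} prove the main results. Section~\ref{sec:comparison} shows that the difficulty disappears for directed graphs with compatible colouring, even in the presence of cycles, and for chordal graphs with a group of symmetries. We do not determine the complexity for uncoloured graphs, see Problem~\ref{prob:open}.

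\section{Preliminaries}\label{sec:prelim}

\subsection{RCON and RCOP models}

Let $(\Gcal,c)$ be an undirected graph on $m$ vertices with a colouring $c$ of its vertices and edges. Vertex colours and edge colours are disjoint. A symmetric matrix is \emph{supported on} $\Gcal$ if its off-diagonal entries vanish at the non-edges. Let $\Lcal(\Gcal,c)$ be the linear space of matrices supported on $\Gcal$ in which diagonal entries of the same vertex colour are equal, as are off-diagonal entries of the same edge colour. It contains the identity matrix $\id$. The \emph{RCON model} consists of the mean zero Gaussian distributions whose concentration matrix $\Psi$ lies in $\Lcal(\Gcal,c)$.

If the colour classes are the orbits of a group $\Gamma$ of automorphisms of $\Gcal$, we obtain the \emph{RCOP model} on $(\Gcal,\Gamma)$, see~\cite{HL08}. Its concentration matrices are the $\Gamma$-invariant positive definite matrices supported on $\Gcal$.

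We abbreviate positive semidefinite to PSD, and write $\|\cdot\|$ for the spectral norm of a matrix. We use the following decomposition.

\begin{theorem}[\cite{AHMR88}]\label{thm:chordal}
A PSD matrix supported on a chordal graph is a sum of PSD matrices, each of which vanishes outside the rows and columns of one maximal clique.
\end{theorem}

Recall also that a vector in the kernel of a sum of PSD matrices is in the kernel of each summand.

\subsection{Maximum likelihood thresholds}

We write $n$ samples as the columns of $Y\in\RR^{m\times n}$. Up to constants, the log-likelihood is
\[
\ell_Y(\Psi)=\log\det\Psi-\tfrac1n\tr(\Psi YY\T).
\]
An \emph{obstruction} for $Y$ is a non-zero PSD matrix $\Psi\in\Lcal(\Gcal,c)$ with $\Psi Y=0$.

\begin{theorem}[{see~\cite[Theorem 2.1]{BGT23}}]\label{thm:existence}
In an RCON model, the MLE given $Y$ exists if and only if $Y$ has no obstruction. It is then unique.
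\end{theorem}

Let $\Ncal_n\subseteq\RR^{m\times n}$ be the set of sample matrices that have an obstruction. The threshold $\mlt=\mlt(\Gcal,c)$ is the least $n\geq1$ such that $\Ncal_n$ has measure zero. Further samples cannot create an obstruction, and $\mlt\leq m$. Since $\Ncal_n$ is semialgebraic,
\begin{equation}\label{eq:interior}
\mlt>n\quad\Longleftrightarrow\quad\Ncal_n\text{ has non-empty interior.}
\end{equation}
The next result shows that we get the same threshold if we ask for the MLE to exist with probability at least $\delta$ under every distribution in the model, for any $0<\delta\leq 1$.

\begin{proposition}\label{prop:zeroone}
Consider the probability that the MLE does not exist, given $n$ independent samples from a distribution in an RCON model. Its supremum over the model is zero if $n\geq\mlt$, and one if $n<\mlt$.
\end{proposition}

\begin{proof}
The first case is immediate, so let $n<\mlt$. The non-zero PSD matrices in $\Lcal(\Gcal,c)$ form a semialgebraic set. It is a finite union of smooth manifolds $X$, on each of which the rank is constant. The sets $\{(\Psi,Y):\Psi\in X,\ \Psi Y=0\}$ are vector bundles, and their projections to $\RR^{m\times n}$ cover $\Ncal_n$. By Sard's theorem, one of these projections is a submersion at some point $(\Psi_0,Y_0)$.

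For $\Psi\in X$ near $\Psi_0$, let the columns of $B(\Psi)$ be a smoothly varying basis of $\ker\Psi$. The projection takes the form $(\Psi,Z)\mapsto B(\Psi)Z$. Its Jacobian at $(\Psi_0,Z)$ is an affine function of $Z$. It is surjective for one $Z$, hence for almost all $Z$. So almost every matrix with columns in $\ker\Psi_0$ lies in the interior of $\Ncal_n$.

The matrix $\id+t\Psi_0$ is in the model for $t>0$. As $t\to\infty$, the corresponding distribution converges weakly to the standard Gaussian on $\ker\Psi_0$. By the portmanteau theorem, the probability of the interior of $\Ncal_n$ tends to one.
\end{proof}

\subsection{The existential theory of the reals}

A decision problem is in $\ER$ if it reduces in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. We have $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$, see~\cite{SCM24}. The following is a consequence of Koiran's elimination of generic quantifiers.

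\begin{theorem}[\cite{Koi99,BC09}]\label{thm:koiran}
The following problem is in $\ER$: given an existential formula over the reals with integer coefficients, decide whether the set that it defines has non-empty interior.
\end{theorem}

\begin{corollary}\label{cor:membership}
Given $(\Gcal,c)$ and $n$, deciding whether $\mlt(\Gcal,c)>n$ is in $\ER$.
\end{corollary}

\begin{proof}
We may assume $n<m$. Then $Y\in\Ncal_n$ if and only if there is a non-zero $a\in\RR^{m\times m}$ with $a\T a\in\Lcal(\Gcal,c)$ and $aY=0$. Apply~\eqref{eq:interior} and Theorem~\ref{thm:koiran}.
\end{proof}

\subsection{Points and lines}

\begin{definition}
A \emph{sign matrix} is a matrix $S\in\{\pm1\}^{k\times l}$ with at least one row of $+1$s and one row of $-1$s. It is \emph{realisable} if there are real numbers $\alpha_i,\beta_i,\gamma_j,\delta_j$ with
\begin{equation}\label{eq:realisable}
S_{ij}\,(\alpha_i\gamma_j+\beta_i+\delta_j)>0\qquad\text{for all }i\in[k],\ j\in[l].
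\end{equation}
\end{definition}

That is, $S_{ij}$ says whether the point $(\alpha_i,\beta_i)$ lies above or below the line $y=-\gamma_jx-\delta_j$.

\begin{theorem}[\cite{Mne88,Sho91}]\label{thm:mnev}
Deciding whether a sign matrix is realisable is $\ER$-hard.
\end{theorem}

This theorem is usually stated as the $\ER$-hardness of stretching a simple arrangement of $l$ pseudolines, each monotone in $x$, see~\cite[\S4]{Mat14}. We recall the standard translation, cf.~\cite{KM12}. Let $S$ have one row for each of the $1+l+\binom l2$ cells, recording whether the cell is above or below each pseudoline. A stretching realises $S$. Conversely, $l$ lines cannot have more cells than this, so the lines of a realisation have exactly the prescribed cells. Each triple of lines then misses one sign pattern. That pattern identifies the line of middle slope, and the side on which it passes the crossing of the other two. These data determine the order of all crossings, up to the reflection $x\mapsto-x$.

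\begin{lemma}\label{lem:vectors}
Let $S$ be a sign matrix.
\begin{itemize}
\item[(a)] If $S$ is realisable, then~\eqref{eq:realisable} has a solution with all $\alpha_i,\gamma_j>0$.
\item[(b)] Suppose $u_i,v_j\in\RR^3$ satisfy $S_{ij}\langle u_i,v_j\rangle>0$ for all $i,j$, and each $u_i$ has positive first coordinate. Then $S$ is realisable.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $t$ large and replace $(\alpha_i,\beta_i,\gamma_j,\delta_j)$ by
\[
(\alpha_i+t,\ \beta_i-t\alpha_i,\ \gamma_j+t,\ \delta_j-t\gamma_j-t^2).
\]
For (b), rescale so that $u_i=(1,p_i)$ with $p_i\in\RR^2$, and set $f_j(p)=\langle(1,p),v_j\rangle$. Let $p_+$ and $p_-$ be the points of the two constant rows. Every affine function $f_j$ is strictly increasing in the direction $p_+-p_-$. Choose coordinates $(\alpha,\beta)$ on $\RR^2$ with this direction as second basis vector. Then $f_j$ is a positive multiple of a function $\alpha\gamma_j+\beta+\delta_j$.
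\end{proof}

\section{Models with one symmetry}\label{sec:reflection}

In this section we consider the smallest non-trivial group of symmetries.

\begin{theorem}\label{thm:reflection}
The following problem is $\ER$-complete. Given a graph $\Gcal$, an automorphism $\sigma$ of order two, and an integer $n$, decide whether the RCOP model on $(\Gcal,\langle\sigma\rangle)$ has $\mlt>n$.
\end{theorem}

We split an obstruction into its odd and even parts under $\sigma$, as is usual for invariant models~\cite{And75}. The data will force the odd part to be the Gram matrix of vectors in $\RR^3$. Positivity of the even part will then prescribe the signs of their inner products.

\subsection{Twisted graphs}

\begin{definition}
A \emph{twisted graph} is a graph $Q$ in which some edges are marked as twisted. Let $\Psi^-$ be a matrix supported on $Q$. A \emph{partner} of $\Psi^-$ is a PSD matrix $\Psi^+$, supported on $Q$, such that
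\begin{equation}\label{eq:partner}
\Psi^+_{xx}=\Psi^-_{xx}\ \text{ for all vertices }x,\qquad
\Psi^+_{xy}=-\Psi^-_{xy}\ \text{ for all twisted edges }xy.
\end{equation}
\end{definition}

Let $Q$ have vertex set $X$. We define a graph $\Gcal(Q,n)$ on $X\sqcup X'\sqcup F$, where $X'$ is a copy of $X$ and $|F|=n$. Each edge $xy$ of $Q$ gives edges $xy'$ and $x'y$. If it is not twisted, it also gives $xy$ and $x'y'$. Each vertex of $F$ is adjacent to all other vertices. The automorphism $\sigma$ exchanges $x$ with $x'$ and fixes $F$. For a sample matrix $Y$, we set $Y^\pm=(Y_X\pm Y_{X'})/\sqrt2$, where a subscript selects rows.

\begin{lemma}\label{lem:odd}
Consider the RCOP model on $(\Gcal(Q,n),\langle\sigma\rangle)$. Let $Y$ consist of $n$ samples, with $Y_F$ invertible. Then $Y$ has an obstruction if and only if some non-zero PSD matrix $\Psi^-$, supported on $Q$ and satisfying $\Psi^-Y^-=0$, has a partner.
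\end{lemma}

\begin{proof}
An invariant matrix has the form
\[
\begin{pmatrix}A&B&C\\ B&A&C\\ C\T&C\T&D\end{pmatrix}.
\]
Here $A$ and $B$ are supported on $Q$, the matrix $A$ vanishes on twisted edges, and $B$ has zero diagonal. The matrix $C$ and the symmetric matrix $D$ are arbitrary. Hence $\Psi^\pm=A\pm B$ range over all pairs supported on $Q$ that satisfy~\eqref{eq:partner}. The orthogonal change of coordinates that sends $(Y_X,Y_{X'},Y_F)$ to $(Y^-,Y^+,Y_F)$ turns the invariant matrix into
\[
\Psi^-\ \oplus\ \begin{pmatrix}\Psi^+&\sqrt2\,C\\ \sqrt2\,C\T&D\end{pmatrix}.
\]
Suppose this is an obstruction. Then $\Psi^-$ is PSD, $\Psi^-Y^-=0$, and $\Psi^+$ is a partner. If $\Psi^-$ were zero, then $\Psi^+$ would have zero diagonal. Positivity would give $\Psi^+=0$ and $C=0$, and then $DY_F=0$ would give $D=0$. Hence $\Psi^-\neq0$.

Conversely, let $\Psi^+$ be a partner of $\Psi^-$, and set $W=\begin{pmatrix}\id&-Y^+Y_F^{-1}\end{pmatrix}$. Then $\Psi^-\oplus W\T\Psi^+W$ is an obstruction.
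\end{proof}

\begin{example}\label{ex:hexagon2}
Let $Q$ be a triangle with all edges twisted. Then $\Gcal(Q,2)$ is the graph of Example~\ref{ex:hexagon}. For two generic samples, $\Psi^-Y^-=0$ forces $\Psi^-$ to be a multiple of $aa\T$, for a vector $a\in\RR^3$ with no zero entries. Negating the off-diagonal entries of $aa\T$ gives a matrix $\Psi^+$ congruent to $2\,\id-\mathbf 1\mathbf 1\T$, which has eigenvalue $-1$. So there is no partner, and the MLE exists. The matrix $aa\T\oplus W\T\Psi^+W$ annihilates the samples, but is indefinite.
\end{example}

\subsection{The twisted graph of a sign matrix}

Fix a $k\times l$ sign matrix $S$. The \emph{main vertices} of $Q$ are three disjoint copies of a set
\[
\{w,\ u_1,\ldots,u_k,\ v_1,\ldots,v_l\}.
\]
A \emph{test} is a triple $(x,y;d)$, with $x,y$ main vertices and $d\in[3]$. Within each copy we take the following tests, for all $i$ and $j$:
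\begin{gather*}
(u_i,w;1),\quad(u_i,w;2),\qquad (v_j,w;1),\quad(v_j,w;3),\\
(u_i,v_j;1)\ \text{ if }S_{ij}=1,\qquad (u_i,v_j;2)\ \text{ if }S_{ij}=-1.
\end{gather*}
For each test $(x,y;d)$ we add two new vertices, its \emph{anchors}, one of type $e$ for each $e\in[3]\setminus\{d\}$. Let $X_0$ be the set of all main vertices and anchors, and put $n=|X_0|$. For $e\in[3]$, let $X_e$ consist of the main vertices, the anchors of type $e$, and as many new \emph{filler} vertices as are needed to make $|X_e|=n+1$. Each $X_e$ has at least one filler.

Let $Q$ be the union of the complete graphs on $X_0,X_1,X_2,X_3$. It is chordal, since we can eliminate the fillers first and are left with a complete graph. For each test $(x,y;d)$, we twist the six edges among $x$, $y$ and the two anchors. No other edges are twisted.

For almost every $Y^-$ with $n$ columns, any $n$ rows are linearly independent. We assume this from now on. The rows in $X_0$ satisfy no linear relation. For $e\in[3]$, the rows in $X_e$ satisfy a unique relation up to scale. We write it as a vector $a_e\in\RR^X$, whose support is exactly $X_e$. By Theorem~\ref{thm:chordal}, the PSD matrices supported on $Q$ that annihilate $Y^-$ are
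\begin{equation}\label{eq:threeterms}
\Psi^-=t_1a_1a_1\T+t_2a_2a_2\T+t_3a_3a_3\T,\qquad t_1,t_2,t_3\geq0.
\end{equation}
This is the Gram matrix of the vectors $g(x)\in\RR^3$ with coordinates $g_e(x)=\sqrt{t_e}\,a_e(x)$.

\begin{remark}[The relations are generic]\label{rem:generic}
Choose a filler $f_e\in X_e$ and normalise $a_e(f_e)=-1$. Fix all rows of $Y^-$ other than $f_1,f_2,f_3$, in general position. The equation
\[
Y^-_{f_e}=\sum_{x\in X_e\setminus\{f_e\}}a_e(x)Y^-_x
\]
is a linear bijection between the row $Y^-_{f_e}$ and the remaining entries of $a_e$. By Fubini's theorem, a set of triples $(a_1,a_2,a_3)$ has measure zero if and only if the corresponding set of matrices $Y^-$ does.
\end{remark}

\begin{lemma}\label{lem:test}
Let $\Psi^-$ be as in~\eqref{eq:threeterms}, and let $\Psi^+$ be a symmetric matrix satisfying~\eqref{eq:partner}. For a test $(x,y;d)$, set
\[
s=\langle g(x),g(y)\rangle,\qquad\pi=g_d(x)\,g_d(y).
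\]
The principal submatrix of $\Psi^+$ on $x$, $y$ and the two anchors is PSD if and only if $s^2\leq s\pi$.
\end{lemma}

\begin{proof}
Let $z$ be the anchor of type $e$. Only the $e$th coordinate of $g(z)$ can be non-zero. Hence
\[
\Psi^+_{zz}=g_e(z)^2,\qquad\Psi^+_{zx}=-g_e(z)g_e(x),\qquad\Psi^+_{zy}=-g_e(z)g_e(y),
\]
and the entry between the two anchors is zero. If $t_e=0$, then $g_e$ vanishes identically, and we discard the zero row and column of $z$. Otherwise $g_e(z)\neq0$, and we take the Schur complement at $z$. In both cases, the $2\times2$ block on $x,y$ loses the outer product of $(g_e(x),g_e(y))$ with itself. Its off-diagonal entry starts at $-s$. After treating both anchors, the block is
\[
\begin{pmatrix}g_d(x)^2&\pi-2s\\ \pi-2s&g_d(y)^2\end{pmatrix}.
\]
This is PSD if and only if $(\pi-2s)^2\leq\pi^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reflection}}

We prove the two directions of the reduction separately. In both, $Q$ and $n$ are obtained from $S$ as above, and $\mlt$ is the threshold of the RCOP model on $(\Gcal(Q,n),\langle\sigma\rangle)$.

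\begin{proposition}\label{prop:reflsound}
If $\mlt>n$, then $S$ is realisable.
\end{proposition}

\begin{proof}
To each test $(x,y;d)$, attach the vector $(a_e(x)a_e(y))_{e\in[3]}$. Three tests from different copies involve disjoint sets of variables. By Remark~\ref{rem:generic}, for almost every $Y$, every such triple of tests gives three linearly independent vectors.

Since $\Ncal_n$ has positive measure, some $Y\in\Ncal_n$ has this property and has $Y_F$ invertible. By Lemma~\ref{lem:odd}, a matrix~\eqref{eq:threeterms} with $t=(t_1,t_2,t_3)\neq0$ has a partner. The number $s$ of a test is the inner product of its attached vector with $t$. Hence the three copies cannot each contain a test with $s=0$. We work in a copy that contains no such test. There, Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:ratio}
\pi\neq0\quad\text{and}\quad0<s/\pi\leq1\qquad\text{for every test.}
\end{equation}

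We now write $x$ for the vector $g(x)$. The ratios $s/\pi$ do not change if we negate one vector, or negate one coordinate of all vectors. Since each $\pi$ is non-zero, we may assume that all coordinates of $w$ are positive, and that each $u_i$ and $v_j$ has positive first coordinate.

The test $(u_i,w;1)$ gives $\langle u_i,w\rangle>0$, and then $(u_i,w;2)$ gives $u_{i2}>0$. In the same way, the tests $(v_j,w;1)$ and $(v_j,w;3)$ give $0<\langle v_j,w\rangle\leq v_{j1}w_1$ and $v_{j3}>0$. Therefore
\[
v_{j2}w_2=\langle v_j,w\rangle-v_{j1}w_1-v_{j3}w_3<0.
\]
We have shown that $u_{i1}v_{j1}>0>u_{i2}v_{j2}$. By~\eqref{eq:ratio}, the test on the pair $u_i,v_j$ now says that $\langle u_i,v_j\rangle$ has sign $S_{ij}$. We conclude with Lemma~\ref{lem:vectors}(b).
\end{proof}

\begin{proposition}\label{prop:reflcomplete}
If $S$ is realisable, then $\mlt>n$.
\end{proposition}

\begin{proof}
Take a solution of~\eqref{eq:realisable} with $\alpha_i,\gamma_j>0$. The vectors
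\[
\bar u=(2,1,-2),\qquad\bar v=(2,-2,1),\qquad\bar w=(1,2,2)
\]
are pairwise orthogonal and have length three. For small $\eta>0$, in each of the three copies, set
\[
g(w)=\bar w,\qquad g(u_i)=\bar u+\eta\alpha_i\bar w+\eta^2\beta_i\bar v,\qquad g(v_j)=\bar v+\eta\gamma_j\bar w+\eta^2\delta_j\bar u.
\]
The tests take the following values.
\[
\begin{array}{c|c|c}
\text{test}&s&\lim_{\eta\to0}\pi\\ \hline
(u_i,w;1),\ (u_i,w;2)&9\eta\alpha_i&2\\
(v_j,w;1),\ (v_j,w;3)&9\eta\gamma_j&2\\
(u_i,v_j;1)&9\eta^2(\alpha_i\gamma_j+\beta_i+\delta_j)>0&4\\
(u_i,v_j;2)&9\eta^2(\alpha_i\gamma_j+\beta_i+\delta_j)<0&-2
\end{array}
\]
Let $P$ be the symmetric matrix, indexed by the main vertices, with diagonal entries $\langle g(x),g(x)\rangle$, entry $-s$ at each tested pair, and zeros elsewhere. It tends to $9\,\id$ as $\eta\to0$. So we can fix $\eta$ such that
\begin{equation}\label{eq:open}
P\text{ is positive definite, and }\ s^2<s\pi\ \text{ for every test.}
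\end{equation}
These are open conditions on the vectors $g(x)$ at the main vertices. By Remark~\ref{rem:generic}, they hold for the matrix~\eqref{eq:threeterms} with $t=(1,1,1)$, for a set of sample matrices of positive measure.

It remains to find a partner whenever~\eqref{eq:open} holds. Two PSD matrices that agree on their common rows and columns are principal submatrices of one PSD matrix: write both as Gram matrices, and match the common vectors by an orthogonal map. Start from $P$, and attach in this way the $4\times4$ matrix of each test, one at a time. That matrix is PSD by Lemma~\ref{lem:test}, and it overlaps the previous ones only in $x$ and $y$. We obtain a PSD matrix on $X_0$ that satisfies~\eqref{eq:partner}. It is supported on $Q$, because $X_0$ is a clique. No twisted edge meets a filler, so we complete it to a partner by a diagonal block on the fillers. Lemma~\ref{lem:odd} now shows that $\Ncal_n$ has positive measure.
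\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
The problem is in $\ER$ by Corollary~\ref{cor:membership}. We can build $\Gcal(Q,n)$, $\sigma$ and $n$ from $S$ in polynomial time. Hardness follows from Propositions~\ref{prop:reflsound} and~\ref{prop:reflcomplete}, together with Theorem~\ref{thm:mnev}.
\end{proof}

\section{Bounds on the threshold}\label{sec:gap}

Since the exact threshold is hard to find, one might hope for good bounds. We show that the same difficulty arises across almost the whole range of possible values.

\begin{theorem}\label{thm:gap}
Fix $\varepsilon>0$. For RCON models on $m$ vertices, all of the same colour, it is $\ER$-hard to distinguish
\[
\mlt>m^{1-\varepsilon}\qquad\text{from}\qquad\mlt=1.
\]
In particular, deciding whether an RCON model needs more than one sample is $\ER$-complete.
\end{theorem}

The following consequences are immediate from $\mathrm{NP}\subseteq\ER$.

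\begin{corollary}\label{cor:consequences}
Fix $\varepsilon>0$.
\begin{itemize}
\item[(a)] If the threshold of an RCON model can be approximated to within a factor $m^{1-\varepsilon}$ in polynomial time, then $\mathrm P=\mathrm{NP}=\ER$. If this can be done in randomised polynomial time, then $\ER\subseteq\mathrm{BPP}$.
\item[(b)] If the statement $\mlt=1$ has certificates that can be checked in polynomial time, then $\mathrm{NP}=\mathrm{coNP}$. If the statement $\mlt>1$ does, then $\mathrm{NP}=\ER$.
\end{itemize}
\end{corollary}

\begin{remark}
With one vertex colour, two off-diagonal entries of $\Psi$ are equal exactly when the corresponding partial correlations are equal. Hence Theorem~\ref{thm:gap} also holds for the RCOR models of~\cite{HL08}.
\end{remark}

Let $H$ be an edge-coloured graph, and let $\theta$ assign a real number to each edge colour. We write $M_H=M_H(\theta)$ for the weighted adjacency matrix. When there is one vertex colour, every non-zero PSD matrix in $\Lcal(\Gcal,c)$ is a positive multiple of some $\id+M_\Gcal(\theta)$. If $H$ is a forest, the spectrum of $M_H$ is symmetric about zero, so the least eigenvalue of $\id+M_H$ is $1-\|M_H\|$.

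Thus positivity bounds a norm from above, while the presence of a sample in the kernel bounds a norm from below. We first show that comparing norms is hard.

\subsection{Norms of coloured trees}

\begin{lemma}\label{lem:trees}
From a sign matrix $S$ we can construct, in polynomial time, an edge-coloured forest $H$ and edge-coloured trees $T_1,\ldots,T_q$, each on four vertices, with the following properties.
\begin{itemize}
\item[(a)] If $S$ is realisable, then some $\theta$ has $\|M_H\|<1$ and $\|M_{T_t}\|=1$ for all $t$.
\item[(b)] If some $\theta$ has $\|M_H\|<\|M_{T_t}\|$ for all $t$, then $S$ is realisable.
\end{itemize}
\end{lemma}

\begin{proof}
We use colours $a_i,b_i,c_j,d_j,z_{ij}$, and denote their values by the same letters. Let $P_{ij}$ be the path whose three edges have colours $a_i,z_{ij},c_j$, in this order. Let $K_{ij}$ be the star whose three edges have colours $b_i,z_{ij},d_j$. Set
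\[
p_{ij}=(1-a_i^2)(1-c_j^2),\qquad\kappa_{ij}=1-b_i^2-d_j^2.
\]
The number $\|M_{K_{ij}}\|-1$ has the same sign as $z_{ij}^2-\kappa_{ij}$. If $a_i^2,c_j^2<1$, then $\|M_{P_{ij}}\|-1$ has the same sign as $z_{ij}^2-p_{ij}$. Both statements follow by taking the Schur complement of $\id+M$ at the leaves.

If $S_{ij}=1$, we put $K_{ij}$ on the list of trees $T_t$ and make $P_{ij}$ a component of $H$. If $S_{ij}=-1$, we do the opposite. We also give $H$ one isolated edge of each colour $a_i$ and $c_j$.

For (b), rescale $\theta$ so that $\|M_H\|<1<\|M_{T_t}\|$ for all $t$. Then $a_i^2,c_j^2<1$. We have $\kappa_{ij}<z_{ij}^2<p_{ij}$ if $S_{ij}=1$, and the reverse inequalities if $S_{ij}=-1$. Hence $S_{ij}(p_{ij}-\kappa_{ij})>0$. This is~\eqref{eq:realisable} for
\[
(\alpha_i,\beta_i,\gamma_j,\delta_j)=(1-a_i^2,\ b_i^2-1,\ 1-c_j^2,\ d_j^2).
\]

For (a), take a solution of~\eqref{eq:realisable}. For small $\eta>0$, set
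\[
a_i^2=\tfrac12-\eta\alpha_i,\quad c_j^2=\tfrac12-\eta\gamma_j,\quad
b_i^2=\tfrac38-\tfrac\eta2\alpha_i+\eta^2\beta_i,\quad d_j^2=\tfrac38-\tfrac\eta2\gamma_j+\eta^2\delta_j.
\]
Then $p_{ij}$ and $\kappa_{ij}$ are close to $\frac14$, and $p_{ij}-\kappa_{ij}=\eta^2(\alpha_i\gamma_j+\beta_i+\delta_j)$ has sign $S_{ij}$. The choice $z_{ij}^2=\min(p_{ij},\kappa_{ij})$ gives the required norms.
\end{proof}

\subsection{Moving the kernel}

To prove a large lower bound on the threshold, we need obstructions whose kernels fill an open set of subspaces of large dimension. The next lemma provides them while keeping control of the entries that carry repeated colours. It is a transversality argument, of the kind used for generic models in~\cite{BGT23}.

Partition an index set into blocks $I_0$ and $I_{a,b}$, for $a\in[r]$ and $b\in[3]$. The block $I_0$ may be empty, and the other blocks have a common size $d$. Fix a non-zero $v\in\RR^d$. Let $Y_0$ be the matrix with $r$ columns whose $a$th column equals $v$ on each of $I_{a,1},I_{a,2},I_{a,3}$, and is zero elsewhere.

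\begin{lemma}\label{lem:move}
Let $\Psi_0$ be a PSD matrix whose kernel is the column span of $Y_0$, and let $\Delta_0$ be its block diagonal part. For all $Y$ near $Y_0$, and all symmetric block diagonal $\Delta$ near $\Delta_0$, there is a PSD matrix $\Psi(Y,\Delta)$ that annihilates $Y$ and has block diagonal part $\Delta$. It can be chosen to depend continuously on $(Y,\Delta)$, with $\Psi(Y_0,\Delta_0)=\Psi_0$.
\end{lemma}

\begin{proof}
For $Y$ near $Y_0$, let the columns of $V_Y$ be a continuously varying basis of $\ker Y\T$. Let $\varphi_Y$ be the linear map that sends a symmetric matrix $Z$ to the block diagonal part of $V_YZV_Y\T$.

We claim that $\varphi_{Y_0}$ is onto the symmetric block diagonal matrices. Its image is spanned by the block diagonal parts of $xy\T+yx\T$, for $x,y\in\ker Y_0\T$. Vectors supported on $I_0$ lie in this kernel, which accounts for the block $I_0$. Now let $\xi,\zeta\in\RR^d$. Take $x=(\xi,-\xi,0)$ and $y=(\zeta,0,-\zeta)$ on $(I_{a,1},I_{a,2},I_{a,3})$, extended by zero. Both lie in $\ker Y_0\T$. The block diagonal part of $xy\T+yx\T$ is $\xi\zeta\T+\zeta\xi\T$ on $I_{a,1}$, and zero elsewhere. The blocks $I_{a,2}$ and $I_{a,3}$ are treated in the same way. This proves the claim.

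It follows that $\varphi_Y$ has a right inverse $\rho_Y$, depending continuously on $Y$ near $Y_0$. By the assumption on its kernel, $\Psi_0=V_{Y_0}Z_0V_{Y_0}\T$ with $Z_0$ positive definite. The matrix $Z=Z_0+\rho_Y(\Delta-\varphi_Y(Z_0))$ is positive definite for $(Y,\Delta)$ near $(Y_0,\Delta_0)$. We set $\Psi(Y,\Delta)=V_YZV_Y\T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Fix a sign matrix $S$ and an integer $r\geq2$. Let $H,T_1,\ldots,T_q$ be as in Lemma~\ref{lem:trees}. We build a coloured graph in three steps.

\begin{enumerate}
\item For each $t$, take $3r$ disjoint copies of $T_t$, keeping its colours. Join every two vertices in different copies by an edge with a new colour of its own. Call the result $R_t$. Let $J_t$ be the graph of the new edges, and let $J$ be the disjoint union of the $J_t$. Thus
\begin{equation}\label{eq:R}
M_{R_t}=\id_{3r}\otimes M_{T_t}+M_{J_t}.
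\end{equation}

\item Let $A$ be the adjacency matrix of the path on three vertices. Let $B$ be the edge-coloured graph on $V(H)\times V(J)\times[3]$ with
\[
M_B=M_H\otimes\id\otimes\id+\id\otimes M_J\otimes A.
\]
The two summands have disjoint supports, so each entry is zero or a single colour. The eigenvalues of $A$ are $0$ and $\pm\sqrt2$. Hence the least eigenvalue of $\id+M_B$ is
\begin{equation}\label{eq:B}
1-\|M_H\|-\sqrt2\,\|M_J\|.
\end{equation}

\item Add $3r$ vertices to $B$. Join them to each other and to all vertices of $B$, using a new colour for each edge. Call the result $\widehat B$.
\end{enumerate}

Let $\Gcal_{S,r}$ be the disjoint union of $R_1,\ldots,R_q$ and $\widehat B$, with all vertices of one colour. It has $m=Nr$ vertices, where
\[
N=12q+36q\,|V(H)|+3
\]
does not depend on $r$.

\begin{proposition}\label{prop:gapsound}
If the RCON model on $\Gcal_{S,r}$ has $\mlt>1$, then $S$ is realisable.
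\end{proposition}

\begin{proof}
A sample $y$ restricts to one vector in $\RR^4$ on each copy of $T_t$. For almost every $y$, these $3r\geq6$ vectors span $\RR^4$, for each $t$. Since $\mlt>1$, some such $y$ has an obstruction. After scaling, it equals $\id+M_{\Gcal_{S,r}}(\theta)$.

The block $\id+M_{R_t}$ has a non-zero kernel vector, so~\eqref{eq:R} gives
\[
1\leq\|M_{R_t}\|\leq\|M_{T_t}\|+\|M_J\|.
\]
Moreover $M_J\neq0$. Otherwise, $\id+M_{T_t}$ would annihilate a spanning set of $\RR^4$, although its diagonal entries are one. The principal submatrix $\id+M_B$ is PSD, so~\eqref{eq:B} is non-negative. Altogether,
\[
\|M_{T_t}\|\ \geq\ 1-\|M_J\|\ >\ 1-\sqrt2\,\|M_J\|\ \geq\ \|M_H\|\qquad\text{for all }t.
\]
We conclude with Lemma~\ref{lem:trees}(b).
\end{proof}

\begin{proposition}\label{prop:gapcomplete}
If $S$ is realisable, then the RCON model on $\Gcal_{S,r}$ has $\mlt>r$.
\end{proposition}

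\begin{proof}
Take the values from Lemma~\ref{lem:trees}(a) and multiply them by $1-\eta$. For small $\eta>0$ we obtain
\begin{equation}\label{eq:slack}
\|M_{T_t}\|=1-\eta\ \text{ for all }t,\qquad\|M_H\|+2\eta<1.
\end{equation}
These values stay fixed. We choose the values of the other colours as functions of the data, first on the $R_t$ and then on $\widehat B$.

Let $C=\id_r\otimes\frac12(3\,\id_3-\mathbf 1\mathbf 1\T)$. It has unit diagonal and eigenvalues $0$ and $\frac32$. Its kernel is spanned by the indicator vectors of the $r$ consecutive triples of indices.

Fix $t$, and let $v$ be a unit eigenvector of $\id+M_{T_t}$ for its least eigenvalue $\eta$. Consider
\[
\Psi_0=\id_{3r}\otimes(\id+M_{T_t})+\eta\,(C-\id_{3r})\otimes vv\T.
\]
It acts as $\eta C$ on $\RR^{3r}\otimes v$, and is positive definite on $\RR^{3r}\otimes v^\perp$. Hence it is PSD with kernel $\ker C\otimes v$. Its diagonal blocks equal $\id+M_{T_t}$, and its remaining part has norm $\eta$. We apply Lemma~\ref{lem:move}, with $I_0$ empty, $d=4$ and $\Delta=\Delta_0$. It gives a non-empty open set $U_t\subseteq\RR^{12r\times r}$, and values for the colours of $J_t$ that depend continuously on $Y_t\in U_t$, such that $\id+M_{R_t}$ is PSD and annihilates $Y_t$. At the base point of $U_t$, we have $\|M_{J_t}\|=\eta$.

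The matrix $\id+M_B$ is now a continuous function of $(Y_1,\ldots,Y_q)$. Its value $\Phi$ at the base points is positive definite, by~\eqref{eq:B} and~\eqref{eq:slack}. We apply Lemma~\ref{lem:move} again, to $\Phi\oplus C$, with $I_0=V(B)$, $d=1$ and
\[
\Delta=(\id+M_B)\oplus\id_{3r}.
\]
After shrinking each $U_t$ around its base point, we obtain a non-empty open set $U$ of data on $\widehat B$ with the following property. For every $(Y_1,\ldots,Y_q,\widehat Y)\in U_1\times\cdots\times U_q\times U$, some PSD matrix with block diagonal part $\Delta$ annihilates $\widehat Y$. Each edge outside the diagonal blocks has a colour of its own, so this matrix has the form $\id+M_{\widehat B}$.

With these values, $\id+M_{\Gcal_{S,r}}$ is an obstruction. Hence $\Ncal_r$ contains $U_1\times\cdots\times U_q\times U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $r=N^{\lceil1/\varepsilon\rceil}$. Then $\Gcal_{S,r}$ can be built in polynomial time, and $r\geq(Nr)^{1-\varepsilon}=m^{1-\varepsilon}$. By Propositions~\ref{prop:gapsound} and~\ref{prop:gapcomplete}, its threshold exceeds $m^{1-\varepsilon}$ if $S$ is realisable, and equals one otherwise. Now apply Theorem~\ref{thm:mnev} and, for the last statement, Corollary~\ref{cor:membership}.
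\end{proof}

\section{Comparison with directed and chordal models}\label{sec:comparison}

We finish with two settings in which linear algebra decides whether the MLE exists. They indicate where the difficulty in our theorems comes from.

An RDAG model with compatible colouring places linear conditions on a factor $a$ of the concentration matrix $\Psi=a\T a$, see~\cite[\S2]{MRS21}. This property alone makes the threshold easy to compute.

\begin{proposition}\label{prop:directed}
Let $\mathcal A\subseteq\RR^{m\times m}$ be a linear space that contains an invertible matrix. Consider the model $\{a\T a:a\in\mathcal A\text{ invertible}\}$. The MLE given $Y$ exists if
\begin{equation}\label{eq:detconstant}
\det(a+b)=\det(a)\qquad\text{for all }a,b\in\mathcal A\text{ with }bY=0.
\end{equation}
Otherwise, the likelihood is unbounded. Given a rational basis of $\mathcal A$, the threshold for existence can be computed in randomised polynomial time.
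\end{proposition}

\begin{proof}
We have $\ell_Y(a\T a)=\log\det(a)^2-\frac1n\|aY\|_F^2$, with the Frobenius norm. If~\eqref{eq:detconstant} fails at $a,b$, then $\det(a+tb)$ is a non-constant polynomial in $t$, while $(a+tb)Y$ is constant. So $\ell_Y$ is unbounded. If~\eqref{eq:detconstant} holds, then $\det$ is a polynomial on the quotient of $\mathcal A$ by $\{b:bY=0\}$, and $\|aY\|_F$ is a norm on this quotient. The log-likelihood tends to $-\infty$ at infinity and at the zeros of $\det$. Hence it attains its supremum.

For generic $Y$, Cramer's rule gives a basis $b_i(Y)$ of $\{b\in\mathcal A:bY=0\}$ whose entries are polynomials of degree at most $m^2$. Condition~\eqref{eq:detconstant} holds for almost all $Y$ if $\det(a+\sum t_ib_i(Y))-\det(a)$ is the zero polynomial in $(a,t,Y)$, and for almost no $Y$ otherwise. By~\cite{Sch80}, we can decide this for each $n\leq m$ by evaluation at a random integer point.
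\end{proof}

\begin{remark}[Directed graphs with cycles]
The extension of RDAG models to graphs with cycles is raised in~\cite{MRS21}. A colouring of a directed graph is compatible if vertex and edge colours are disjoint, and edges of the same colour point to vertices of the same colour. Let $\mathcal A$ be the space of matrices that respect the directed graph and its colouring. With regression coefficients $\Lambda$ and error variances $\Omega$, the factors $\Omega^{-1/2}(\id-\Lambda)$ are the invertible elements of $\mathcal A$ with positive diagonal. Negating the rows of one vertex colour preserves both $\mathcal A$ and $a\T a$. So the directed model is dense in the model of Proposition~\ref{prop:directed}, and~\eqref{eq:detconstant} decides whether its likelihood is bounded. For uncoloured graphs, the corresponding threshold was found in~\cite{DFKP19}.
\end{remark}

The threshold of an uncoloured chordal graph is its clique number~\cite{Buh93}. It remains easy to compute after imposing any group of symmetries.

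\begin{proposition}\label{prop:chordalgroup}
Consider the RCOP model on $(\Gcal,\Gamma)$, with $\Gcal$ chordal. Let $U\subseteq\RR^m$ be the span of the $\Gamma$-orbits of the samples. The MLE exists if and only if $U$ projects onto $\RR^K$ for every maximal clique $K$. Given generators of $\Gamma$, the threshold can be computed in randomised polynomial time.
\end{proposition}

\begin{proof}
An obstruction is invariant, so it annihilates $U$. By Theorem~\ref{thm:chordal}, a non-zero vector $a$ supported on one maximal clique is then orthogonal to $U$. Conversely, such a vector gives the obstruction $\sum_{\gamma\in\Gamma}(\gamma a)(\gamma a)\T$.

There are at most $m$ maximal cliques, and they can be listed in polynomial time. We find $U$ by applying the generators until the span stops growing. The rank conditions are decided by minors of degree at most $m$ in the entries of $Y$, so a random integer sample matrix gives the generic answer with high probability.
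\end{proof}

The twisted graph $Q$ in Section~\ref{sec:reflection} is chordal. So in Proposition~\ref{prop:chordalgroup} it is not enough to assume that the quotient of $\Gcal$ by $\Gamma$ is chordal.

Both of our reductions use equalities between diagonal entries, to prevent an obstruction from living on a small part of the model. They do not apply to uncoloured graphs, for which the question of complexity is raised in~\cite{BDG24}. Also, the number of samples in Theorem~\ref{thm:reflection} grows with the instance, and the symmetry has fixed vertices.

\begin{problem}\label{prob:open}
Determine the complexity of computing the exact threshold of an uncoloured graph. Decide whether Theorem~\ref{thm:reflection} holds for a fixed number of samples, or for a symmetry without fixed vertices.
\end{problem}

\begin{thebibliography}{AHMR88}

\bibitem[AHMR88]{AHMR88}
J.~Agler, J.~W. Helton, S.~McCullough, and L.~Rodman.
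Positive semidefinite matrices with a given sparsity pattern.
{\em Linear Algebra Appl.}, 107:101--149, 1988.

\bibitem[And75]{And75}
S.~Andersson.
Invariant normal models.
{\em Ann. Statist.}, 3(1):132--154, 1975.

\bibitem[BC09]{BC09}
P.~B\"urgisser and F.~Cucker.
Exotic quantifiers, complexity classes, and complete problems.
{\em Found. Comput. Math.}, 9:135--170, 2009.

\bibitem[BDG$^+$24]{BDG24}
D.~I. Bernstein, S.~Dewar, S.~J. Gortler, A.~Nixon, M.~Sitharam, and L.~Theran.
Maximum likelihood thresholds via graph rigidity.
{\em Ann. Appl. Probab.}, 34(3):3288--3319, 2024.

\bibitem[Ber26]{Ber26}
D.~I. Bernstein.
Rigidity theory in statistical inference.
arXiv:2601.10864, 2026.

\bibitem[BGT23]{BGT23}
D.~I. Bernstein, S.~J. Gortler, and L.~Theran.
Maximum likelihood thresholds of generic linear concentration models.
arXiv:2305.06280, 2023.

\bibitem[BS19]{BS19}
G.~Blekherman and R.~Sinn.
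Maximum likelihood threshold and generic completion rank of graphs.
{\em Discrete Comput. Geom.}, 61:303--324, 2019.

\bibitem[Buh93]{Buh93}
S.~L. Buhl.
On the existence of maximum likelihood estimators for graphical Gaussian models.
{\em Scand. J. Statist.}, 20:263--270, 1993.

\bibitem[Dem72]{Dem72}
A.~P. Dempster.
Covariance selection.
{\em Biometrics}, 28:157--175, 1972.

\bibitem[DFKP19]{DFKP19}
M.~Drton, C.~Fox, A.~K\"aufl, and G.~Pouliot.
The maximum likelihood threshold of a path diagram.
{\em Ann. Statist.}, 47(3):1536--1553, 2019.

\bibitem[GS18]{GS18}
E.~Gross and S.~Sullivant.
The maximum likelihood threshold of a graph.
{\em Bernoulli}, 24(1):386--407, 2018.

\bibitem[HKS26]{HKS26}
R.~Homs, O.~Kuznetsova, and B.~J. Stolz.
A computational approach to maximum likelihood thresholds for colored Gaussian graphical models.
arXiv:2609.02382, 2026.

\bibitem[HL08]{HL08}
S.~H{\o}jsgaard and S.~L. Lauritzen.
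Graphical Gaussian models with edge and vertex symmetries.
{\em J. R. Stat. Soc. Ser. B}, 70(5):1005--1027, 2008.

\bibitem[KM12]{KM12}
R.~J. Kang and T.~M\"uller.
Sphere and dot product representations of graphs.
{\em Discrete Comput. Geom.}, 47:548--568, 2012.

\bibitem[Koi99]{Koi99}
P.~Koiran.
The real dimension problem is $\mathrm{NP}_{\RR}$-complete.
{\em J. Complexity}, 15(2):227--238, 1999.

\bibitem[KTT13]{KTT13}
K.~Kellner, T.~Theobald, and C.~Trabandt.
Containment problems for polytopes and spectrahedra.
{\em SIAM J. Optim.}, 23(2):1000--1020, 2013.

\bibitem[Mat14]{Mat14}
J.~Matou\v{s}ek.
Intersection graphs of segments and $\exists\RR$.
arXiv:1406.2636, 2014.

\bibitem[Mn\"e88]{Mne88}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In {\em Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

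\bibitem[MRS21]{MRS21}
V.~Makam, P.~Reichenbach, and A.~Seigal.
Symmetries in directed Gaussian graphical models.
arXiv:2108.10058, 2021.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
{\em J. ACM}, 27(4):701--717, 1980.

\bibitem[SCM24]{SCM24}
M.~Schaefer, J.~Cardinal, and T.~Miltzow.
The existential theory of the reals as a complexity class: a compendium.
arXiv:2407.18006, 2024.

\bibitem[Sho91]{Sho91}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In {\em Applied Geometry and Discrete Mathematics}, DIMACS Ser. 4, pages 531--554. AMS, 1991.

\bibitem[SU10]{SU10}
B.~Sturmfels and C.~Uhler.
Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry.
{\em Ann. Inst. Statist. Math.}, 62(4):603--638, 2010.

\bibitem[Uhl12]{Uhl12}
C.~Uhler.
Geometry of maximum likelihood estimation in Gaussian graphical models.
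{\em Ann. Statist.}, 40(1):238--261, 2012.

\end{thebibliography}

\end{document}
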